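\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Sharp Entropy Bounds for Interacting Fields\\ in Spherical Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An entropy bound $S\le C(aE)^{3/4}$, with the best possible constant, is proved for fields on $R\times S^3$ of radius $a$. It holds in every state, with $E$ measured from the ground state. The matter may consist of free vectors, free fermions, and scalars with convex interactions of any strength. The reason is that a convex interaction cannot lower any excitation energy. The constant is independent of the couplings and of the ultraviolet cutoff on the interaction, and in two dimensions the analogous bound is proved with no cutoff. Double-well potentials are covered by adding their barrier energy to $E$. For lattice $\phi^4$ theory with arbitrary bare mass, the entropy is bounded in terms of vacuum Green's functions.
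\end{abstract}

\section{Introduction}

Much of the interest in holography rests on the expectation that the energy and size of a system limit its entropy. The prototype is Bekenstein's inequality $S\le2\pi aE$ \cite{bek}. Verlinde's reading of the Friedmann equation as a Cardy formula \cite{verlinde,cardy} made $R\times S^3$ a standard place to test such bounds, first at high temperature \cite{kl,klemm}. Brevik, Milton and Odintsov \cite{bmo} then treated free conformal fields exactly. They found that $S/E$ is unbounded when $E$ is measured from the ground state, and concluded that entropy bounds belong to the regime of very high temperature. They left open whether non-conformal matter obeys a bound even there.

Later work on free fields has dealt with zero modes \cite{dowker}, masses \cite{et,myers}, and anti-de Sitter space \cite{gpp}. For interacting fields, the bounds of this kind known to us are approximate or conjectural. There are estimates in a cavity \cite{bg}, a strong-coupling expansion \cite{ams}, a conjecture for localized states \cite{page}, and a bound at leading order in $N$ for holographic theories \cite{grimaldi}. Upper limits on the coefficient of Stefan's law have also been conjectured \cite{acs,kt,hs}, and checked at weak coupling, at large $N$, and holographically.

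Here we prove a sharp bound, Eq.~(\ref{main}), which holds at all energies, in all states, and for a class of non-conformal interactions at any coupling. The difficulty is that an interaction shifts the ground-state energy by an amount that diverges with the cutoff, so the usual variational estimates give no uniform control of excitation energies. We overcome this by combining three known tools: a log-concavity theorem of Brascamp and Lieb \cite{bl}, Caffarelli's contraction theorem \cite{caff}, and E.~Milman's use of contractions to compare spectra \cite{milman}. The free thermodynamics of Ref.~\cite{bmo} turns out to be the exact upper envelope for all convex interactions.

\section{Self-Interacting Scalar}

We set $a=1$ until Sec.~\ref{sec:bounds}. The eigenvalues of the Hamiltonian, repeated by multiplicity, are $E_0\le E_1\le\cdots$, and we write
\be
Z=\Tr e^{-\beta(H-E_0)},\qquad E=\langle H\rangle-E_0,\qquad
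\delta=\frac{\beta}{2\pi a}.
\ee

\subsection{Ground-State Method}
\label{sec:levels}

The modes $q_j$ of $N_s$ conformally coupled real scalars on $S^3$ have frequencies $\omega=n$, with degeneracy $N_sn^2$, $n=1,2,\dots$. We write a wave functional as the free ground state times a function $u(q)$. The Hilbert space is then $L^2(\mu)$, and the free Hamiltonian $H_0$ has the quadratic form $h_0$, where
\be
d\mu=\prod_j\sqrt{\frac{\omega_j}{\pi}}\,e^{-\omega_jq_j^2}dq_j,\qquad
h_0[u]=\frac12\sum_j\int|\partial_ju|^2d\mu .
\ee
Its eigenvalues $0=\varepsilon_0<\varepsilon_1\le\cdots$ are the finite sums of frequencies.

Let the interaction $V(q)$ be bounded below and $\mu$-integrable. We define $H$ by the closed form
\be
h[u]=h_0[u]+\int V|u|^2d\mu,
\ee
on those $u$ for which both terms are finite. The spectrum is discrete because $H\ge H_0+\inf V$. Let $V_N$ be the $\mu$-average of $V$ over all modes except the first $N$. We call $V$ \emph{convex} if every $V_N$ is a finite convex function on $\mathbb R^N$. The basic example is
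\be
V=\int_{S^3}P(\phi_\Lambda(x))\,d^3x,
\label{example}
\ee
where $\phi_\Lambda$ contains the modes with $\omega\le\Lambda$, and $P$ is convex on $\mathbb R^{N_s}$, bounded below, and of at most exponential growth. This includes $P=\frac12m^2\phi^2+\lambda(\phi^2)^2$ for all $m^2,\lambda\ge0$ and all $\Lambda$.

The argument below uses only $\omega_j>0$ and $\omega_j\to\infty$. A mass, or a curvature coupling larger than the conformal one, may therefore also be put into $H_0$ without a cutoff, where it only raises the $\varepsilon_k$.

We first reduce the problem to finitely many modes. On functions of the first $N$ modes, $h$ is exactly the form of the $N$-mode Hamiltonian $H_N$ with interaction $V_N$. Such functions, for all $N$ together, are dense in the form norm. Indeed, any real $u$ in the form domain is the limit of its truncations $\max(-L,\min(u,L))$, so we may take $u$ bounded. Its averages $u_N$ are projections of $u$ onto increasing subspaces that reduce $H_0$. Hence $\|u-u_N\|\to0$ and $h_0[u-u_N]\to0$. The $u_N$ are uniformly bounded, so $\int|V||u-u_N|^2d\mu\to0$ by dominated convergence. The min-max principle now gives
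\be
\lim_{N\to\infty}E_k(H_N)=E_k\quad\mbox{for each }k.
\label{ritz}
\ee

Now let $V$ be convex. Let $\mu_N$ be the Gaussian measure of the first $N$ modes, and let $f$ be the normalized ground state of $H_N$ in $L^2(\mu_N)$. Since $V_N$ is continuous and bounded below, $f$ is unique, strictly positive and continuously differentiable. It is also log-concave, by the argument of Brascamp and Lieb \cite{bl}, which runs as follows. The free evolution is given by Mehler's formula,
\be
(e^{-tH_0}u)(q)=\int u\left(e^{-t\omega}q+\sqrt{1-e^{-2t\omega}}\,y\right)d\mu_N(y).
\ee
It preserves log-concavity, because a marginal of a log-concave function is log-concave \cite{prekopa}. Multiplication by $e^{-tV_N}$ and passage to $L^2$ limits also preserve this property. By the Trotter product formula, $e^{-tH_N}1$ is log-concave. After normalization it tends to $f$ as $t\to\infty$.

We next use Caffarelli's theorem \cite{caff}, in the following form. Let $\mu_N$ be any nondegenerate Gaussian probability measure, and let $d\nu=e^{-F}d\mu_N$ be a probability measure with $F$ convex. Let $\tau$ be the unique gradient of a convex function that carries $\mu_N$ to $\nu$ \cite{brenier}. Then
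\be
|\tau(q)-\tau(q')|\le|q-q'|.
\label{contract}
\ee
It is essential here that the Gaussian need not be isotropic, since all the frequencies must be retained. We apply the theorem to $d\nu=f^2d\mu_N$.

Let $u$ be continuously differentiable with compact support. The products $fu$ exhaust this same class of functions, which is a form core for $H_N$. We have $|\nabla(fu)|^2=f^2|\nabla u|^2+\nabla f\cdot\nabla(f|u|^2)$. The eigenvalue equation for $f$ therefore gives
\begin{align}
h[fu]-E_0(H_N)\|fu\|^2&=\frac12\int|\nabla u|^2d\nu
=\frac12\int|(\nabla u)\circ\tau|^2d\mu_N\nonumber\\
&\ge\frac12\int|\nabla(u\circ\tau)|^2d\mu_N=h_0[u\circ\tau],
\end{align}
where the inequality follows from Eq.~(\ref{contract}). Also $\|fu\|^2=\int|u|^2d\nu=\|u\circ\tau\|^2$.

Thus $fu\mapsto u\circ\tau$ is a linear isometry that does not increase the excitation energy. It takes each $(k+1)$-dimensional trial space of the interacting theory to one of the free theory. By the min-max principle, $E_k(H_N)-E_0(H_N)\ge\varepsilon_k$. With Eq.~(\ref{ritz}) we obtain our basic result: \emph{for every convex interaction,}
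\be
E_k-E_0\ge\varepsilon_k,\qquad k=0,1,2,\dots.
\label{levels}
\ee
The min-max step is Milman's contraction principle, which he used to compare weighted Laplacians \cite{milman}.

Two extensions will be useful. First, suppose that $V$ is invariant under the rotations $J_1,J_2$ in two orthogonal planes, as is Eq.~(\ref{example}). Choose $N$ to include complete frequency shells. By uniqueness, $f$ is invariant and $\tau$ commutes with the rotations. The isometry then preserves angular momentum, so Eq.~(\ref{levels}) holds separately in each sector of fixed $(J_1,J_2)$, with $E_0$ still the vacuum energy.

Second, suppose that $V$ is not convex, but that $0\le V-V_c\le M$ for some convex $V_c$. Replacing $V_c$ by $V$ lowers no eigenvalue and raises $E_0$ by at most $M$. Hence
\be
E_k-E_0\ge\varepsilon_k-M,\qquad Z\le e^{\beta M}Z_{\rm free}.
\label{zcomp}
\ee
For a local potential we may take $M=2\pi^2a^3\sup(P-P_c)$, where $P_c$ is the convex envelope of $P$. At fixed $P$ this barrier energy does not depend on $\Lambda$. It is finite for every polynomial in one field that is bounded below. For the $O(N_s)$ potential $\lambda(\phi^2-v^2)^2$ it equals $2\pi^2a^3\lambda v^4$.

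\subsection{Statistical-Mechanical Estimate}

We now bound the free partition function. Let us include angular velocities $|\Omega_i|<1$, by replacing $H$ with $H-\Omega_1J_1-\Omega_2J_2$. For one scalar, the generating function of harmonic polynomials in four variables gives
\be
\ln Z_{\rm free}=\sum_{k=1}^\infty\frac{\chi_\Omega(k\beta)}k,\qquad
\chi_\Omega(t)=\frac{\sinh t}{2\prod_{i=1}^2(\cosh t-\cosh\Omega_it)}.
\ee
Without rotation,
\be
\chi_0(t)=\sum_{n=1}^\infty n^2e^{-nt}=\frac{\cosh(t/2)}{4\sinh^3(t/2)}\le\frac2{t^3}.
\label{laz}
\ee
The last step is Lazarevi\'c's inequality, $\sinh x\,(\cosh x)^{-1/3}\ge x$ for $x\ge0$. It holds because the derivative of the left side is $\frac23(\cosh x)^{2/3}+\frac13(\cosh x)^{-4/3}$, which is at least 1 by the inequality of the arithmetic and geometric means. To restore the rotation we use the convexity of $\ln(\sinh x/x)$, which implies
\be
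\cosh t-\cosh\Omega t=2\sinh\frac{(1+\Omega)t}2\sinh\frac{(1-\Omega)t}2
\ge(1-\Omega^2)(\cosh t-1).
\ee
We sum on $k$ and apply Eq.~(\ref{levels}), sector by sector if $\Omega\ne0$. For a convex interaction the result is, at every temperature,
\be
\ln Z\le\frac{N_s\pi^4}{45\beta^3(1-\Omega_1^2)(1-\Omega_2^2)}
=\frac{N_s}{720}\,\frac{2\pi\delta^{-3}}{(1-\Omega_1^2)(1-\Omega_2^2)}.
\label{zs}
\ee
The right side is known as the high-temperature limit of the free theory \cite{kl,bllm}. Here it is an exact upper bound for the interacting one.\footnote{At $\Omega=0$ the bound extends to any closed connected three-manifold with Ricci curvature at least 2. The trace of the scalar heat kernel on such a space is at most that on the unit sphere \cite{berard}, the conformal term obeys $R/6\ge1$, and $e^{-t\sqrt x}$ is a positive superposition of the functions $e^{-sx}$. So the one-particle sum is still at most $\chi_0(t)$.}

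\subsection{Green's Function Method}

To keep a $\phi^4$ field light as the cutoff is raised, one needs a negative bare mass squared that grows with the cutoff. The barrier energy $M$ then grows as well. We give a second bound for this case, in which no barrier energy appears.

Discretize the sphere by any finite set of sites, with nonnegative link weights. After the site volumes are absorbed into the field, the Hamiltonian of one scalar is the $\sigma=0$ member of the family
\be
H_\sigma=\sum_x\left[\frac{p_x^2}2+\frac{b_x+\sigma}2\phi_x^2+\lambda_x\phi_x^4\right]
-\sum_{x<y}K_{xy}\phi_x\phi_y .
\label{lattice}
\ee
Here $\lambda_x>0$, $K_{xy}\ge0$, and the $b_x$ are arbitrary real numbers. Let $G^\sigma_\beta(t)=\sum_x\langle\phi_x(t)\phi_x(0)\rangle$ be the trace of the Euclidean Green's function at inverse temperature $\beta$.

We compare $\beta$ with $2\beta$ by the four-copy method of Lebowitz and of Ellis and Monroe \cite{leb}. Discretize Euclidean time, so that the kinetic term also becomes a set of links with positive weights. Take two independent periodic copies $\phi,\tilde\phi$, and put
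\be
s=\frac{\phi+\tilde\phi}{\sqrt2},\qquad r=\frac{\phi-\tilde\phi}{\sqrt2}.
\ee
A link between points 1 and 2 contributes a positive multiple of $s_1s_2+r_1r_2$ to the exponent of the weight. If we cross-connect the two copies at one time step, we obtain a single system of period $2\beta$. Call its variables $s',r'$. The only change is that the links at that step now carry $s'_1s'_2-r'_1r'_2$.

In the product of the unprimed and primed systems, introduce
\be
A=\frac{s'+s}{\sqrt2},\quad B=\frac{s'-s}{\sqrt2},\quad
C=\frac{r+r'}{\sqrt2},\quad D=\frac{r-r'}{\sqrt2}.
\ee
An ordinary link gives $A_1A_2+B_1B_2+C_1C_2+D_1D_2$. A cross-connected link gives $A_1A_2+B_1B_2+C_1D_2+D_1C_2$. At each site we use
\begin{align}
\phi^4+\tilde\phi^4&=\tfrac12(s^4+r^4)+3s^2r^2,\nonumber\\
s^2r^2+s'^2r'^2&=\tfrac12(A^2+B^2)(C^2+D^2)-2ABCD.
\end{align}
The total on-site potential is thus $-6\lambda_xABCD$ plus a function that is even in each of the four variables.

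The weight is therefore a factor even in every variable, times the exponential of a polynomial with nonnegative coefficients. On expanding that exponential, we see that every monomial has a nonnegative mean. (The expansion converges absolutely, by comparison with the integral over positive values of the variables.) In particular,
\be
\langle s'_1s'_2\rangle-\langle s_1s_2\rangle=\langle A_1B_2+B_1A_2\rangle\ge0 .
\ee
In the limit of continuous time this gives $G^\sigma_\beta(t)\le G^\sigma_{2\beta}(t)+G^\sigma_{2\beta}(t+\beta)$.

By iteration, $G^\sigma_\beta(0)\le\sum_{n=0}^{2^k-1}G^\sigma_L(n\beta)$ with $L=2^k\beta$. The ground state of $H_\sigma$ is unique and even, with a gap $\gamma>0$. The spectral sum then shows that $G^\sigma_L(t)=G^\sigma_L(L-t)\le{\rm const}\,e^{-\gamma t}$ for $0\le t\le L/2$, uniformly in $L\ge\beta$. We may therefore let $k\to\infty$, and we find
\be
G^\sigma_\beta(0)-G^\sigma_\infty(0)\le2\sum_{n=1}^\infty G^\sigma_\infty(n\beta).
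\label{images}
\ee
The method of images, exact for a free field, has become an upper bound.\footnote{Liu, Panis and Slade \cite{lps} compare the Ising two-point function on a torus with its image sum by a different method, based on random currents.}

The left side of Eq.~(\ref{images}) equals $-(2/\beta)\,\partial_\sigma\ln Z_\sigma$. Moreover $\ln Z_\sigma\to0$ as $\sigma\to\infty$. This follows from Eq.~(\ref{levels}), because $H_\sigma$ is then a convex perturbation of finitely many oscillators with arbitrarily high frequencies. Integration over $\sigma$ gives, \emph{for every bare mass and coupling},
\be
\ln Z\le\beta\int_0^\infty d\sigma\sum_{n=1}^\infty G^\sigma_\infty(n\beta).
\label{zgreen}
\ee
Only vacuum Green's functions at time separations of at least $\beta$ enter. For a free field, each mode contributes $e^{-\omega t}/2\omega$ to $G^\sigma_\infty(t)$, with $d\sigma=2\omega\,d\omega$, and Eq.~(\ref{zgreen}) is an equality.

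\section{$d=2$ Scalar}

On the circle there are convex local interactions that survive the removal of the cutoff. Take a field of mass $m>0$, with $\omega_n=\sqrt{n^2+m^2}$, $n\in\mathbb Z$. We consider the exponential interactions of H{\o}egh-Krohn \cite{hk},
\be
V=\int d\kappa(\alpha)\int_0^{2\pi}dx\,:\!e^{\alpha\phi(x)}\!:\,,
\label{expint}
\ee
where $\kappa$ is any finite positive measure with compact support in $\alpha^2<2\pi$. The sinh-Gordon interaction is a special case.

Let $\phi_N$ be the field truncated to $N$ modes, and define $V_N$ by replacing the Wick exponential with $\exp(\alpha\phi_N-\frac12\alpha^2\langle\phi_N^2\rangle)$. Wick ordering only supplies a positive factor, so $V_N$ is nonnegative and convex. The $V_N$ form a martingale. For the modes $|n|\le l$ the covariance satisfies
\be
c_l(x)=\sum_{|n|\le l}\frac{\cos nx}{4\pi\omega_n}\le\frac1{2\pi}\ln\frac1{|x|}+{\rm const},
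\qquad|x|\le\pi,
\ee
uniformly in $l$. For each $\alpha$, the squared $L^2(\mu)$ norm of the $x$ integral is $2\pi\int_{-\pi}^\pi e^{\alpha^2c_l(x)}dx$, which is uniformly bounded on the support of $\kappa$. The martingale therefore converges in $L^2(\mu)$. Its limit defines $V\ge0$, and the averages of $V$ are the $V_N$. Hence Eq.~(\ref{levels}) holds in the continuum theory.

Put $g(x)=-\ln(1-e^{-x})$, which is convex and decreasing. Then $\ln Z\le g(\beta m)+2\sum_{n\ge1}g(\beta n)$. By convexity,
\be
g(\beta n)\le\int_{n-1/2}^{n+1/2}g(\beta x)\,dx,\qquad
g(\beta/4)\le2\int_0^{1/2}g(\beta x)\,dx.
\ee
Since $1-e^{-x}$ is increasing and concave, we also have $g(\beta m)\le g(\beta/4)+\ln_+\frac1{4m}$, where $\ln_+=\max(\ln,0)$. Using $\int_0^\infty g=\pi^2/6$, we obtain
\be
\ln Z\le\frac\pi{6\delta}+\ln_+\frac1{4m}.
\label{z2}
\ee
Both directions of propagation are counted here. The last term comes from the constant mode, whose massless limit was debated in Refs.~\cite{bmo,dowker}.

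\section{Vector Field}

The transverse modes of a free Maxwell field on $S^3$ have $\omega=n$ and degeneracy $2(n^2-1)$, $n\ge2$ \cite{bmo}. At each frequency this is less than the degeneracy of two scalars. Equation (\ref{laz}) therefore gives, for $N_v$ vectors,
\be
\ln Z\le\frac{N_v}{360}\,2\pi\delta^{-3}.
\label{zv}
\ee

\section{Weyl Fermions}

A free Weyl fermion has $\omega=n+\frac12$, with degeneracy $2n(n+1)$, $n\ge1$ \cite{bmo}. The expansion in one-particle sums now alternates in sign, so we argue instead in the manner of Li and Yau \cite{ly}. We have $\ln Z=\sum_jw(\omega_j)$, where
\be
w(x)=\ln(1+e^{-\beta x})=\int_0^\infty w''(z)\,(z-x)_+\,dz,\qquad w''>0 .
\ee
Suppose that the shells lying below $z$ are $n=1,\dots,l-1$, and put $y^3=l^3-l$. These shells contain $\frac23y^3$ modes. Their frequencies add up to
\be
\tfrac12l^4(1-l^{-2})\ge\tfrac12l^4(1-l^{-2})^{4/3}=\tfrac12y^4 .
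\ee
Maximizing over $y$, we find
\be
\sum_j(z-\omega_j)_+\le\frac23zy^3-\frac12y^4\le\frac{z^4}6
=\int_0^\infty2x^2(z-x)_+\,dx .
\ee
We multiply by $w''(z)$ and integrate. For $N_f$ fermions the result is
\be
\ln Z\le N_f\int_0^\infty2x^2w(x)\,dx=\frac{7N_f}{2880}\,2\pi\delta^{-3}.
\label{zf}
\ee
A mass raises every frequency, so it preserves this bound.

\section{Entropy Bounds}
\label{sec:bounds}

Let $\rho$ be any density matrix of finite mean energy, and let $S=-\Tr\rho\ln\rho$. Its relative entropy with respect to a thermal state is nonnegative, which means that
\be
S\le\beta E+\ln Z(\beta)\quad\mbox{for every }\beta>0.
\label{gibbs}
\ee
Here $\beta$ is only a parameter to be optimized. No equilibrium is assumed, so the doubts about thermodynamics at low temperature raised in Refs.~\cite{bmo,gpp} do not arise. For the lattice theory (\ref{lattice}), inserting Eq.~(\ref{zgreen}) bounds $S$ in terms of $E$ and vacuum Green's functions. In the other cases the optimization can be done explicitly.

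\subsection{Two Dimensions}

Equations (\ref{z2}) and (\ref{gibbs}) give, for every state of the continuum theory (\ref{expint}),
\be
S\le2\pi\sqrt{\frac{aE}3}+\ln_+\frac1{4ma}.
\ee
When $ma\ge\frac14$, the asymptotic Cardy formula for unit central charge is thus an exact upper bound, at all energies and for any interaction strength $\kappa$.

\subsection{Four Dimensions}

Consider $N_s$ interacting scalars, with barrier energy $M$, together with $N_v$ free vectors and $N_f$ free Weyl fermions. Recall that $M=0$ for a convex interaction. From Eqs.~(\ref{zcomp}) and (\ref{gibbs}),
\be
S\le\inf_\beta\left[\beta(E+M)+\ln Z_{\rm free}(\beta)\right]=S_{\rm free}(E+M).
\label{envelope}
\ee
The function $S_{\rm free}$ is the canonical entropy of the free conformal fields of Ref.~\cite{bmo}, expressed in terms of their energy. For $M=0$ this bound is optimal at each value of $E$, since the free thermal state attains it.

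To get a closed form we add Eqs.~(\ref{zs}), (\ref{zv}) and (\ref{zf}):
\be
\ln Z_{\rm free}\le2\pi a_4\delta^{-3},\qquad
a_4=\frac{N_s}{720}+\frac{N_v}{360}+\frac{7N_f}{2880}.
\label{ztotal}
\ee
This $a_4$ is the leading high-temperature coefficient in Ref.~\cite{bmo}. The choice $\delta^4=3a_4/[a(E+M)]$ gives our main result: \emph{in every state,}
\be
S\le\frac{8\pi}3\,(3a_4)^{1/4}\,\bigl[a(E+M)\bigr]^{3/4}.
\label{main}
\ee
By taking a uniform mixture of eigenstates, we see that the right side also bounds the logarithm of the number of states with excitation energy at most $E$.

Now let $M=0$. For the ${\cal N}=4$ field content ($N_s=6$, $N_v=1$, $N_f=4$), without gauge or Yukawa couplings, we have $a_4=1/48$ and
\be
S\le\frac{4\pi}3(aE)^{3/4}.
\ee
For scalars alone, with a rotation-invariant interaction, Eq.~(\ref{zs}) gives the refinement
\be
S\le\frac{8\pi}3\left(\frac{N_s}{240}\right)^{1/4}
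\inf_{|\Omega_i|<1}\frac{\bigl(aE-\Omega_1\langle J_1\rangle-\Omega_2\langle J_2\rangle\bigr)^{3/4}}
{\bigl[(1-\Omega_1^2)(1-\Omega_2^2)\bigr]^{1/4}}.
\ee

Linear bounds follow by fixing $\delta$. The choice $\delta=1$, which is the test used by Gibbons, Perry and Pope \cite{gpp}, gives $S\le2\pi aE+2\pi a_4$. So the violation of Bekenstein's inequality never exceeds $2\pi a_4$, whatever the coupling. We may also compare with the zero-point energy $E_c$ of the free fields \cite{bmo},
\be
aE_c=\frac{N_s}{240}+\frac{11N_v}{120}+\frac{17N_f}{960}\ge3a_4 .
\ee
The choice $\delta^4=a_4/(aE_c)$ yields
\be
\frac S{2\pi a(E+E_c)}\le\left(\frac{a_4}{aE_c}\right)^{1/4}\le3^{-1/4}.
\label{bekc}
\ee
Myers \cite{myers} found, from high-temperature expansions and numerical sums, that this ratio stays below 1 for free fields. Equation (\ref{bekc}) proves that statement with a smaller constant and extends it to convex interactions.

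\subsection{Sharpness}

The constant in Eq.~(\ref{main}) cannot be lowered for any one of the interactions (\ref{example}). The modes above $\Lambda$ are free, and the factor that the remaining modes contribute to $Z$ is at least 1. Hence $\ln Z\ge2\pi a_4\delta^{-3}(1-o(1))$ as $\delta\to0$. Suppose that Eq.~(\ref{main}) held with some $a_4'<a_4$. Applied to the thermal state, it would give $\ln Z=S-\beta E\le2\pi a_4'\delta^{-3}+\beta M$, which is a contradiction.

At low energy we can say more. Let $M=0$. All frequencies are at least $1/a$, so $\ln Z_{\rm free}\le c\,e^{-\beta/a}$ for $\beta\ge a$, where $c$ depends only on the numbers of fields. Taking $\beta=-a\ln(aE)$ in Eq.~(\ref{envelope}) gives
\be
S\le aE\left(\ln\frac1{aE}+c\right),\qquad aE\le e^{-1}.
\label{low}
\ee
Conversely, mixing the ground state with the first excited state, with probability $x$, gives $E=x(E_1-E_0)$ and $S\ge x\ln(1/x)$. The divergence of $S/E$ found in Ref.~\cite{bmo}, whose mechanism goes back to Deutsch \cite{deutsch}, therefore persists with interactions and is exactly logarithmic. Together with the preceding paragraph, Eqs.~(\ref{main}) and (\ref{low}) settle all power laws for the theories (\ref{example}): a bound $S\le{\rm const}\,(aE)^p$ holds in all states if and only if
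\be
\tfrac34\le p<1 .
\ee

Finally, conformal coupling is the exact threshold for Eq.~(\ref{main}) with $M=0$. Take one free scalar with $\omega^2=n^2-\eta$, where $0<\eta<1$ and again $a=1$. Since $g(\beta\sqrt x)$ is convex in $x$,
\be
\ln Z\ge\ln Z\big|_{\eta=0}+\frac{\eta\beta}2\sum_{n=1}^\infty\frac n{e^{\beta n}-1}
=\frac{\pi^4}{45\beta^3}+\frac{\eta\pi^2}{12\beta}+O(1),\qquad\beta\to0.
\ee
The asymptotic form follows from the exact $d=4$ and $d=2$ energies in Ref.~\cite{bmo}. The right side exceeds $2\pi a_4\delta^{-3}$ for small $\beta$, so the bound fails for every such $\eta$.

\section{Conclusion}

An entropy bound in spherical space need not be confined to high temperature, to equilibrium, or to conformal matter. The ratio $S/E$ is unbounded, but $S/E^{3/4}$ never exceeds its Stefan value for the convex theories considered here. Underlying this is the stronger statement (\ref{levels}), that no excitation energy lies below its free counterpart. For these theories, and for potentials of finite barrier energy, this answers the question about non-conformal matter left open in Ref.~\cite{bmo}.

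The result has two main limits. First, in four dimensions Eq.~(\ref{main}) is uniform in the cutoff only while $M$ stays bounded, which excludes the tuning of a $\phi^4$ field to a light mass at fixed coupling. The bound (\ref{zgreen}) does cover that case, but we have not proved a cutoff-independent estimate for its right side. Second, gauge, Yukawa and derivative couplings are not treated, and we do not prove the conjectures of Refs.~\cite{acs,kt,hs}. Some restriction on the interaction is to be expected, since derivative couplings can raise the pressure above its free value \cite{cr}.

\end{document}
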